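\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thm*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bdry}{\partial}
\DeclareMathOperator{\coker}{coker}

\title{Optimal connectivity for complexes of tethered curves and chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hatcher and Vogtmann showed that the complexes of tethered curves, double-tethered curves, chains and tethered chains on a surface of genus $g$ are $(g-3)/2$-connected. We find the best possible bound for each of the four complexes in every genus. For tethered curves it is $g-2$, and for double-tethered curves it is $(2g-4)/3$. For chains and tethered chains the original bound cannot be improved, as an explicit mod $2$ cocycle shows.
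\end{abstract}

\maketitle

\section*{Introduction}

Proofs of homology stability for mapping class groups depend on highly connected complexes of curves and arcs. Hatcher and Vogtmann \cite{HV} introduced four such complexes with especially convenient stabilizers. Let $S$ be a compact connected oriented surface of genus $g$, and let $P$ and $Q$ each be a nonempty finite union of disjoint open intervals and circles in $\bdry S$. The sets $P$ and $Q$ may overlap. A \emph{tether} for a simple closed curve is an arc joining it to $P$. A \emph{double tether} is an arc from $P$ to $Q$ crossing the curve exactly once. The simplices of $TC(S,P)$ and $DTC(S,P,Q)$ are the isotopy classes of systems of disjoint tethered, respectively double-tethered, curves with connected complement. A \emph{chain} is an ordered pair $(a,b)$ of curves crossing once, with $b$ oriented. Systems of disjoint chains form a complex $Ch(S)$. When $P$ consists of intervals, tethering the positive side of each $b$-curve to $P$ gives a complex $TCh(S,P)$.

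The main theorem of \cite{HV} is that all four complexes are $(g-3)/2$-connected. These complexes and their variants have since been used for representation stability \cite{PS}, for stability with twisted coefficients \cite{RWW}, and for partial Torelli groups \cite{Pu}, but as far as we know the bound has not been improved for any of the four. Better bounds are known for some neighboring complexes. The complex of separating curves on a closed surface is $(g-3)$-connected \cite{L}, as is the splitting complex of \cite{GKRW}, and the disordered arc complex of Harr, Vistrup and Wahl \cite{HVW} has connectivity of slope $2/3$. Since Harer stability also holds with slope $2/3$, one might guess that this is the true slope for the complexes of \cite{HV}. In fact three different slopes occur.

\begin{thm*}
Let $S$ be a compact connected oriented surface of genus $g\ge1$.
\begin{enumerate}
\item[(a)] $TC(S,P)$ is $(g-2)$-connected. It is homotopy equivalent to a nontrivial wedge of spheres of dimension $g-1$.
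\item[(b)] $DTC(S,P,Q)$ is $(2g-4)/3$-connected. If $P\cup Q$ lies in an arc of $\bdry S$, its reduced rational homology is nonzero in the next dimension, $\lfloor (2g-1)/3\rfloor$.
\item[(c)] $Ch(S)$ and $TCh(S,P)$ have nonzero reduced mod $2$ homology in dimension $\lfloor (g-1)/2\rfloor$. Hence their connectivity is exactly $\lfloor (g-3)/2\rfloor$.
\end{enumerate}
\end{thm*}

Here $r$-connected means $\lfloor r\rfloor$-connected, and $(-1)$-connected means nonempty. The lower bound in (c) is that of \cite[Propositions 5.5 and 5.6]{HV}, where its sharpness for the closed surface of genus $2$ is also observed. The theorem gives, for each complex and each $g$, the best bound depending only on $g$. We do not determine the exact connectivity of $DTC(S,P,Q)$ for the other positions of $P$ and $Q$.

The slope $1/2$ in \cite{HV} arises because cutting along a curve with two tethers can lower the genus by two. We avoid this loss by adding the tethers one curve at a time, in a complex where only some of the curves have been tethered. Mixed complexes of this kind were used by Putman \cite[Section 6.5]{Pu}. The problem then becomes one about a single arc running to a boundary circle. Two such arcs can be costly, but cutting along them produces a new boundary circle, and a curve parallel to this circle makes up for the lost genus.

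Section~\ref{sec:tools} contains two lemmas on simplicial complexes, and Section~\ref{sec:arcs} collects what we need about curves and arcs. In Section~\ref{sec:tethers} we prove (a), (c) and the first half of (b). The second half of (b) is proved in Section~\ref{sec:ss}, using results of Galatius, Kupers and Randal-Williams on the homology of mapping class groups.

\section{Connectivity tools}\label{sec:tools}

We write $\ell(X)$ for the connectivity of $X$ plus two, so $\ell(X)\ge n$ means that $X$ is $(n-2)$-connected. Then $\ell(\varnothing)=0$ and $\ell(X*Y)\ge \ell(X)+\ell(Y)$. The number of vertices of a simplex $\sigma$ is denoted $|\sigma|$.

\subsection{Link arguments}

Suppose that some nonempty simplices of a simplicial complex $X$ are designated \emph{bad}, and that the union of two bad faces of a simplex is always bad. Let $Y$ be the subcomplex of simplices with no bad face. For $\sigma$ bad, let $G_\sigma$ be the subcomplex of its link consisting of those $\tau$ for which $\sigma$ is the largest bad face of $\sigma*\tau$. The following is a form of \cite[Corollary 2.2]{HV}. In part (b) we do not require $X$ itself to be highly connected, which will leave us free to enlarge the complexes $G_\sigma$.

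\begin{lemma}\label{link}
\textup{(a)} If $\ell(Y)\ge n$ and $\ell(G_\sigma)\ge n-|\sigma|$ for all bad $\sigma$, then $\ell(X)\ge n$.

\textup{(b)} If $\ell(G_\sigma)\ge n-|\sigma|+1$ for all bad $\sigma$, and there is a subcomplex $X_0$ with $Y\subset X_0\subset X$ and $\ell(X_0)\ge n$, then $\ell(Y)\ge n$.
\end{lemma}

\begin{proof}
We obtain $X$ from $Y$ by attaching the contractible complexes $\sigma*G_\sigma$ along $\bdry\sigma*G_\sigma$, in order of increasing $|\sigma|$. We have $\ell(\bdry\sigma*G_\sigma)\ge|\sigma|-1+\ell(G_\sigma)$. So the pair $(X,Y)$ is $(n-2)$-connected in case (a), which proves (a), and $(n-1)$-connected in case (b). In the latter case we may assume $n\ge1$. Then $Y$ is nonempty and $\pi_i(Y)\to\pi_i(X)$ is injective for $i\le n-2$. This map factors through $\pi_i(X_0)=0$.
\end{proof}

\subsection{Vertices with the same link}

\begin{lemma}\label{twin}
If two distinct vertices $v,v'$ of $X$ have the same link $L$, then $\widetilde H_{i-1}(L)$ injects into $\widetilde H_i(X)$, with any coefficients.
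\end{lemma}

\begin{proof}
The vertices are not adjacent, so $X$ contains the suspension $\{v,v'\}*L$. Collapsing the complement of the open star of $v$ gives a map from $X$ to the suspension of $L$ that is a homotopy equivalence on this subcomplex.
\end{proof}

The lemma applies to every vertex $v$ of $DTC(S,P,Q)$, $Ch(S)$ or $TCh(S,P)$. Indeed, the Dehn twist along a curve of $v$ moves $v$ and fixes its link pointwise.

\section{Curve and arc complexes}\label{sec:arcs}

For a system $\sigma$ of curves and arcs, $S_\sigma$ denotes the surface cut open along $\sigma$, and $P_\sigma,Q_\sigma$ denote what remains of $P,Q$. As in \cite{HV}, we use the standard facts that a system is determined up to isotopy by the isotopy classes of its members, and that isotopy classes of systems disjoint from $\sigma$ can be read off in $S_\sigma$.

Cutting along an arc between different boundary circles leaves the genus unchanged. Cutting along a nonseparating arc with both ends on one circle splits that circle in two and lowers the genus by one. It follows that cutting along a simplex $\sigma$ of $TC(S,P)$ or $DTC(S,P,Q)$ lowers the genus by exactly $|\sigma|$.

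\subsection{Coconnected curves and spokes}

We need two theorems of Harer \cite{Har}. The first says that the complex $C^0(S)$ of curve systems with connected complement satisfies
\begin{equation}\label{C0}
\ell(C^0(S))\ge g;
\end{equation}
see \cite[Proposition 4.8]{HV}. For the second, let $\Delta_0,\Delta_1$ be disjoint nonempty finite subsets of $\bdry S$ which together meet $r$ boundary circles. Then the complex of systems of arcs from $\Delta_0$ to $\Delta_1$, disjoint except at their ends and with connected complement, is $(2g+r-3)$-connected. Complete proofs are in \cite[Theorem 3.2]{W1} and \cite[Theorem 4.8]{W2}.

We use the second theorem as follows. Let $h$ be a boundary circle with a basepoint, and let $J$ be a nonempty finite union of disjoint open intervals in $\bdry S-h$. A \emph{spoke} is an arc from $J$ to the basepoint of $h$. Let $B(S,J;h)$ be the complex of systems of spokes, disjoint except at the basepoint, with connected complement. Shrinking each interval to a point, we get
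\begin{equation}\label{B}
\ell(B(S,J;h))\ge 2g+1.
\end{equation}

Consider an edge $\{s_1,s_2\}$ of this complex whose spokes start in the same interval of $J$. Cutting along $s_1$ joins two boundary circles, and cutting along $s_2$ then splits the resulting circle, so the cut surface has genus $g-1$. One of the two new circles is made up of the segment of $J$ between the spokes, one side of each spoke, and possibly $h$. We call it the \emph{inner circle} $h'$. It contains no other part of $\bdry S$. A curve $x$ parallel to $h'$ cuts off an annulus, and we shall use the following observation twice:
\begin{itemize}
\item[$(*)$] Each of $s_1,s_2$ has this annulus on exactly one side. Hence regluing along either spoke joins the annulus to the rest of the surface.
\end{itemize}

\subsection{Where the tethers attach}

From now on we set
\[
\varphi(g)=\lceil 2g/3\rceil .
\]
The connectivity statements to be proved are
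\begin{equation}\label{goal}
\ell(TC(S,P))\ge g,\qquad \ell(DTC(S,P,Q))\ge\varphi(g).
\end{equation}

\begin{lemma}\label{reduce}
Suppose that one of the inequalities \eqref{goal} holds in full generality in genus less than $g$, and holds in genus $g$ when $P$ is a single interval \textup{(}and $Q$ is a single interval disjoint from $P$\textup{)}. Then it holds in full generality in genus $g$.
\end{lemma}

\begin{proof}
We give the proof for $DTC$. For $TC$, omit $Q$ and replace $\varphi(g)$ by $g$.

First we show that the inequality for $X'=DTC(S,P-z,Q-z)$ implies it for $X=DTC(S,P,Q)$, where $z$ is any point of $\bdry S$. Suppose a system in $X$ has a member $v$ with an end at $z$. Pushing this end to either side of $z$ replaces $v$ by two vertices $v_-,v_+$ of $X'$. Let $X''$ be obtained from $X'$ by adding all the simplices formed in this way. Declare the edges $\{v_-,v_+\}$ bad. For such an edge $G_\sigma=DTC(S_v,P_v,Q_v)$, so $\ell(G_\sigma)\ge\varphi(g-1)$. Lemma~\ref{link}(a) gives $\ell(X'')\ge\varphi(g)$.

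Now consider the fiber of the simplicial map $X''\to X$ over the barycenter of a simplex $\tau$. It is a graph, with a vertex for each lift of $\tau$ to $X'$ and an edge for each way of moving one end across $z$. Lift the ends of $\tau$ that lie on the circle containing $z$ to the universal cover of this circle. Their positions, as $\tau$ varies in its isotopy class, fill a convex set, since they are constrained only by their order and by the intervals they must lie in. These lifted positions are well defined because nonzero powers of the boundary twist change the class, relative to the boundary, of every tethered curve attached to this circle. The convex set is divided by walls, along which some end lies over $z$, and the walls are disjoint. The fiber is the dual graph of this decomposition, hence a tree. A simplicial map with contractible fibers over barycenters is a homotopy equivalence \cite[Corollary 2.7]{HV}, so $\ell(X)\ge\varphi(g)$.

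By deleting finitely many points we may therefore assume that all components of $P$ and $Q$ are intervals, that any two of them are equal or disjoint, and that $P$ has at least two components. Choose disjoint components $P_0\subset P$ and $Q_0\subset Q$. Call a simplex bad if none of its vertices lies in $DTC(S,P_0,Q_0)$. Then $G_\sigma$ is a complex of double-tethered curves in genus $g-|\sigma|$, and $\varphi(g-|\sigma|)\ge\varphi(g)-|\sigma|$. Lemma~\ref{link}(a) finishes the proof.
\end{proof}

\section{Tethered curves and chains}\label{sec:tethers}

For each of the inequalities \eqref{goal} we run an induction on genus together with a companion statement, which says that allowing one spoke is worth as much as one extra handle. Intervals in $\bdry S$ are given the boundary orientation.

\subsection{Tethered curves}

Let $P$ be a single interval and $h$ a boundary circle disjoint from it. Let $TC(S,P;h)$ be the complex of systems with connected complement consisting of tethered curves and at most one spoke from $P$ to $h$, where the spoke must come after all the tethers along $P$.

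There is a variant $\overline{TC}(S,P;h)$ in which the spoke may end anywhere on $h$. The spokes representing a given vertex of the variant differ by twists along $h$, and these twists fix all tethered curves. Choosing one representative for each such vertex exhibits $\overline{TC}(S,P;h)$ as a retract of $TC(S,P;h)$. So it is at least as highly connected.

\begin{proposition}\label{TC}
For every surface $S$ of genus $g$ we have
\[
(\mathrm A_g)\quad \ell(TC(S,P))\ge g,\qquad\qquad(\mathrm B_g)\quad \ell(TC(S,P;h))\ge g+1 .
\]
\end{proposition}

\begin{proof}
Assume both statements in genus less than $g$.

\emph{Proof of $(\mathrm A_g)$.} By Lemma~\ref{reduce} we may take $P$ to be a single interval. Let $M$ be the complex of systems with connected complement consisting of curves, each of which may or may not be tethered. It contains $C^0(S)$. If we call a simplex bad when all its curves are tethered, then $G_\sigma=C^0(S_\sigma)$. So $\ell(M)\ge g$ by \eqref{C0} and Lemma~\ref{link}(a).

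Choose a total order on the vertices of $C^0(S)$, and a preferred side for each of them. Enlarge $M$ to a complex $M^+$ as follows. Given a simplex of $M$ with at least one untethered curve, let $c$ be the least such curve. We allow a further vertex to be added, consisting of $c$ with a tether on its preferred side, provided this tether is otherwise disjoint from the system and comes last along $P$. Deleting the untethered vertex $c$ from one of the new simplices gives a simplex of $M$, and deleting another untethered vertex leaves $c$ least. Thus $M^+$ is closed under passage to faces.

Now call a simplex of $M^+$ bad when all its vertices are untethered. The simplices with no bad face form $TC(S,P)$. For $\sigma$ bad we have $G_\sigma=\overline{TC}(S_\sigma,P;h)$, where $h$ is the preferred side of the least curve of $\sigma$. By induction $\ell(G_\sigma)\ge g-|\sigma|+1$. Lemma~\ref{link}(b), with $X=M^+$ and $X_0=M$, gives $(\mathrm A_g)$.

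\emph{Proof of $(\mathrm B_g)$.} Define $N$ in the same way as $TC(S,P;h)$, but allowing any number of spokes, all coming after the tethers. The complement of the whole system must still be connected. Then $N$ contains $B(S,P;h)$. If we call a simplex bad when it consists of tethered curves, $G_\sigma$ is a complex of spokes in $S_\sigma$. By \eqref{B},
\[
\ell(G_\sigma)\ge 2(g-|\sigma|)+1\ge g+1-|\sigma|,
\]
so $\ell(N)\ge g+1$ by Lemma~\ref{link}(a).

Now call a simplex bad if it consists of two or more spokes, so that the simplices with no bad face form $TC(S,P;h)$. Let $\sigma$ be bad, with spokes $s_1,\dots,s_m$ in order along $P$, and let $P'$ be the part of $P$ before $s_1$. In $N$ we have $G_\sigma=TC(S_\sigma,P')$. The genus of $S_\sigma$ is less than $g$ and at least $g-m+1$. Let $h'$ be the inner circle of $\{s_1,s_2\}$. It is disjoint from $P'$ and from the initial points of $s_3,\dots,s_m$.

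Call $\sigma$ \emph{split} if none of $s_3,\dots,s_m$ ends on $h'$. If $\sigma$ is not split, one of these spokes joins two different boundary circles of the surface cut along $s_1$ and $s_2$. Then $S_\sigma$ has genus at least $g-m+2$, and by induction $\ell(G_\sigma)\ge g-m+2$.

If $\sigma$ is split, $h'$ is a boundary circle of $S_\sigma$. Put
\[
G'_\sigma=\overline{TC}(S_\sigma,P';h')\supset G_\sigma .
\]
By induction $\ell(G'_\sigma)\ge g-m+2$. An arc from $P'$ to $h'$ can be viewed as a tether for the curve $x$ parallel to $h'$. In this way we regard the simplices of $G'_\sigma$ as systems of tethered curves in $S$. Let $\rho$ be one of them and let $\tau$ be a face of $\sigma$, possibly empty. There are two cases.
\begin{itemize}
\item If $\tau$ contains both $s_1$ and $s_2$, then $\tau$ is split with the same inner circle, and $\rho\in G'_\tau$.
\item If $\tau$ omits $s_1$ or $s_2$, then $\tau\cup\rho$ has connected complement by $(*)$, so $\tau*\rho\in N$.
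\end{itemize}
Let $N^+$ be the union of $N$ and the joins $\sigma*G'_\sigma$ for all split $\sigma$. The two cases show that passing from $N$ to $N^+$ replaces $G_\sigma$ by $G'_\sigma$ for split $\sigma$, and changes neither the other $G_\sigma$ nor the subcomplex of simplices with no bad face. So in $N^+$ every bad $\sigma$ has $\ell(G_\sigma)\ge (g+1)-|\sigma|+1$. Lemma~\ref{link}(b), with $X=N^+$ and $X_0=N$, gives $(\mathrm B_g)$.
\end{proof}

The complex $TC(S,P)$ has dimension $g-1$, so it is homotopy equivalent to a wedge of $(g-1)$-spheres. To see that the wedge is nontrivial, take $g$ disjoint one-holed tori, join them to $P$ by disjoint bands, and choose two different tethered curves in each. Their join is a sphere of the top dimension $g-1$. This proves part (a) of the theorem.

\subsection{Double-tethered curves}

Let $P$ and $Q$ be disjoint finite unions of intervals, let $Q_0$ be a chosen component of $Q$, and let $h$ be a boundary circle disjoint from $P\cup Q$. Let $DTC(S,P,Q;h)$ be the complex of systems with connected complement consisting of double-tethered curves and at most one spoke from $Q_0$ to $h$. This time we put no condition on the position of the spoke within $Q_0$.

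\begin{proposition}\label{DTC}
For every surface $S$ of genus $g$ we have
\[
(\mathrm C_g)\ \ \ell(DTC(S,P,Q))\ge \varphi(g),\qquad(\mathrm D_g)\ \ \ell(DTC(S,P,Q;h))\ge \varphi(g+1).
\]
\end{proposition}

\begin{proof}
Assume both statements in genus less than $g$.

\emph{Proof of $(\mathrm C_g)$.} By Lemma~\ref{reduce} we may take $P$ and $Q$ to be disjoint single intervals. Let $M$ be the complex of systems with connected complement in which each curve has either a single tether to $P$ or a double tether. It contains $TC(S,P)$. Calling a simplex bad when all its curves are double-tethered, we have $G_\sigma=TC(S_\sigma,P_\sigma)$. Proposition~\ref{TC} and Lemma~\ref{link}(a) give $\ell(M)\ge g\ge\varphi(g)$.

Totally order the vertices of $TC(S,P)$. Enlarge $M$ to $M^+$ by allowing the least single-tethered vertex $v$ of a simplex to appear a second time, with its tether continued across the curve to $Q$ by an arc otherwise disjoint from the system. As before, $M^+$ is closed under passage to faces. Call a simplex of $M^+$ bad when all its vertices are single-tethered. Then $G_\sigma=DTC(S_\sigma,P_\sigma,Q;h)$, where $h$ is the untethered side of the curve of the least vertex, with basepoint opposite the foot of the tether. By induction
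\[
\ell(G_\sigma)\ge\varphi(g-|\sigma|+1)\ge\varphi(g)-|\sigma|+1,
\]
and Lemma~\ref{link}(b) gives $(\mathrm C_g)$.

\emph{Proof of $(\mathrm D_g)$.} Write $Y=DTC(S,P,Q;h)$. Define $N$ in the same way as $Y$, but allowing any number of spokes, the complement of the whole system still being connected. It contains $B(S,Q_0;h)$. Exactly as in the proof of $(\mathrm B_g)$, inequality \eqref{B} and Lemma~\ref{link}(a) give $\ell(N)\ge g+1\ge\varphi(g+1)$.

Order the points of $Q$ linearly, following the orientation on each component and putting $Q_0$ last. Call a simplex of $N$ bad if it has at least two spokes and its first end in $Q$ belongs to a spoke. (Similar rules are used in \cite[Proposition 5.3]{HV} and \cite{HVW}.) A union of bad faces is bad, and the simplices with no bad face form $Y$. For $\sigma$ bad, $G_\sigma=DTC(S_\sigma,P_\sigma,Q')$, where $Q'$ is the part of $Q$ before the first spoke. Put $m=|\sigma|$. Cutting along the first spoke leaves the genus unchanged, so $S_\sigma$ has genus at least $g+1-m$. If $m\ge3$ then $\lceil 2m/3\rceil\le m-1$, and hence
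\[
\ell(G_\sigma)\ge\varphi(g+1-m)\ge\varphi(g+1)-m+1 .
\]

If $m=2$ then $\sigma$ is a pair of spokes and $S_\sigma$ has genus $g-1$. The inner circle $h'$ is disjoint from $P$ and $Q'$. Exchanging the roles of the two attaching sets, put
\[
G'_\sigma=DTC(S_\sigma,Q',P;h')\supset G_\sigma,
\]
where the spokes now run to $h'$ from some chosen component of $P$. By induction $\ell(G'_\sigma)\ge\varphi(g)\ge\varphi(g+1)-1$.

Let $x$ be parallel to $h'$. In the annulus between them, fix an arc from $x$ to the segment of $Q_0$ lying between the two spokes of $\sigma$. A spoke of $G'_\sigma$ can be viewed as an arc from $P$ to the foot of this fixed arc on $x$, and the two together form a double tether for $x$. So we may regard the simplices of $G'_\sigma$ as systems of double-tethered curves in $S$. By $(*)$ we then have $\bdry\sigma*G'_\sigma\subset Y$.

Let $N^+$ be the union of $N$ and the joins $\sigma*G'_\sigma$ for all bad edges $\sigma$, with the same bad simplices as $N$. A new simplex contains the two spokes of $\sigma$ and the curve $x$, and its only bad face is $\sigma$. So the only effect of the enlargement is to replace $G_\sigma$ by $G'_\sigma$ for the bad edges. Lemma~\ref{link}(b), with $X=N^+$ and $X_0=N$, now gives $(\mathrm D_g)$.
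\end{proof}

Since $\varphi(g)-2=\lfloor(2g-4)/3\rfloor$, this proves the first half of part (b).

\subsection{Chains and tethered chains}

The obstruction for chains comes from contracting exterior powers with the intersection form in characteristic two. This operator is known in representation theory, where it gives a construction of the spin module \cite{Gow}. We need only its definition.

\begin{proposition}\label{Ch}
If $S$ has genus $g\ge1$, then $Ch(S)$ and $TCh(S,P)$ have nonzero reduced homology with $\F_2$ coefficients in dimension $\lfloor(g-1)/2\rfloor$.
\end{proposition}

\begin{proof}
Suppose first that $g=2k$. Let $V$ be the first homology, with $\F_2$ coefficients, of the closed surface obtained by capping off $\bdry S$. On the exterior algebra $\Lambda V$ define
\[
\iota(v_1\cdots v_p)=\sum_{i<j}\langle v_i,v_j\rangle\, v_1\cdots\widehat{v_i}\cdots\widehat{v_j}\cdots v_p .
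\]
The right side is multilinear and vanishes when two arguments agree, so $\iota$ is well defined. To a simplex $\sigma$ with chains $(a_1,b_1),\dots,(a_p,b_p)$ assign
\[
\Phi(\sigma)=[a_1][b_1]\cdots[a_p][b_p]\in\Lambda^{2p}V,
\]
with $\Phi(\varnothing)=1$. Different chains are disjoint and $\langle a_i,b_i\rangle=1$, so $\Phi\bdry=\iota\Phi$ on the augmented chain complex mod $2$.

Now fix $g$ disjoint chains $(a_i,b_i)$, giving a symplectic basis $x_i=[a_i]$, $y_i=[b_i]$ of $V$. Let $\epsilon\colon\Lambda^gV\to\F_2$ be the coefficient of $x_1\cdots x_g$. Applying $\iota$ to a monomial in this basis gives a sum of monomials, each of which omits both $x_i$ and $y_i$ for some $i$. Hence $\epsilon\iota=0$, and $\epsilon\Phi$ is a cocycle of dimension $k-1$.

Choose disjoint subsurfaces $F_1,\dots,F_k$ of genus two, each with one boundary circle, with $F_j$ containing the chains numbered $2j-1$ and $2j$. In $F_j$ let $b_j'$ be a band sum of $b_{2j-1}$ and $a_{2j}$ along an arc missing $a_{2j-1}$. Let $u_j$ and $u_j'$ be the chains $(a_{2j-1},b_{2j-1})$ and $(a_{2j-1},b_j')$. For $TCh(S,P)$, join the $F_j$ to $P$ by disjoint bands and tether $u_j$ and $u_j'$ through the $j$th band. The join of the pairs $\{u_j,u_j'\}$ is a $(k-1)$-sphere, and $\Phi$ sends its fundamental cycle to
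\[
\prod_{j=1}^k\bigl(x_{2j-1}y_{2j-1}+x_{2j-1}(y_{2j-1}+x_{2j})\bigr)=x_1x_2\cdots x_g .
\]
So the cocycle is nonzero on this cycle, proving the proposition for even $g$.

If $g=2k+1$, the link of a vertex is a complex of the same kind in genus $2k$. It has nonzero reduced homology in dimension $k-1$ (for $k=0$, because it is empty). Lemma~\ref{twin} gives nonzero reduced homology in dimension $k$.
\end{proof}

This proves part (c) of the theorem.

\begin{remark}
The cocycle depends only on the planes in $V$ spanned by the chains. In even genus it therefore also shows that the bound $(g-3)/2$ is sharp for the complex of tethered tori in \cite{PS}. The same formulas apply to the complex of mutually orthogonal nondegenerate planes in a symplectic space of dimension $2g$ over a field of characteristic two. Piterman \cite{Pi} showed that this complex is simply connected for $g\ge5$, and the cocycle shows that it is not for $g=4$.
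\end{remark}

\section{The spectral sequence argument}\label{sec:ss}

It remains to prove the second half of part (b). All homology in this section has rational coefficients.

\begin{proposition}\label{sharp}
If $P\cup Q$ lies in an arc of $\bdry S$, then $\widetilde H_{\varphi(g)-1}(DTC(S,P,Q))\ne0$.
\end{proposition}

The principle is that more connectivity would force more homology stability than actually holds, as in the low genus examples of \cite{HVW}. Some care is needed, since by part (a) no such conclusion is valid for $TC(S,P)$.

\subsection{The edge of the stable range}

Let $\Gamma_g$ be the mapping class group of a surface of genus $g$ with one boundary circle. It is well known that $H_1(\Gamma_2)=0$, and that $H_2(\Gamma_3)$ is one-dimensional and detected by the Miller--Morita--Mumford class $\kappa_1$; see \cite{GKRW}. Let $\lambda$ be a generator of $H_2(\Gamma_3)$. Theorems A and B of \cite{GKRW}, with the description there of the secondary stabilization map as multiplication by a multiple of $\lambda$, give the following.
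\begin{itemize}
\item $H_q(\Gamma_g,\Gamma_{g-1})=0$ for $3q<2g$.
\item $H_{2k}(\Gamma_{3k},\Gamma_{3k-1})$ is one-dimensional, spanned by the image of $\lambda^k\in H_{2k}(\Gamma_{3k})$.
\item $H_{2k+1}(\Gamma_{3k+1},\Gamma_{3k})=0$ for $k\ge1$.
\end{itemize}
By the long exact sequence of the pair, the stabilization $s_{g,q}\colon H_q(\Gamma_{g-1})\to H_q(\Gamma_g)$ has these properties:
\begin{enumerate}
\item[(S1)] It is surjective if $3q<2g$.
\item[(S2)] It is injective if $3q\le 2g-2$.
\item[(S3)] It is not surjective if $(g,q)=(3k,2k)$ with $k\ge1$.
\end{enumerate}

\subsection{Chord diagrams}

Let $S$ have genus $g$ and one boundary circle, and let $I$ be an open interval in $\bdry S$. Let $X_g$ be the complex obtained from $DTC(S,I,I)$ by forgetting the directions of the double tethers. The ends of a simplex with $p$ vertices form a chord diagram, that is, a partition of $2p$ ordered points into pairs. Every diagram with $p\le g$ chords occurs. By the classification of surfaces $\Gamma_g$ acts transitively on the simplices with a given diagram. The stabilizer of such a simplex fixes its vertices, and is the mapping class group $\Gamma_{g-p}$ of the cut surface.

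Let $D_p$ be the vector space with basis the diagrams with $p$ chords. Order the chords by their left ends, and let $\bdry\colon D_p\to D_{p-1}$ be the alternating sum of the deletions of a chord. This complex is exact, since adding a short chord at the far left is a contracting homotopy. Write $D_p=Z_p\oplus W_p$ with $Z_p=\ker\bdry$, so that $\bdry$ maps $W_p$ isomorphically to $Z_{p-1}$. As $D_0$ and $D_1$ are one-dimensional, $Z_1=0$ and $W_2=0$.

We use the augmented spectral sequence for the action of $\Gamma_g$ on $X_g$, described in \cite[Section 1]{HV}, with the columns indexed by the number of vertices. It has
\[
E^1_{p,q}=D_p\otimes H_q(\Gamma_{g-p})\qquad(0\le p\le g),
\]
and $E^\infty_{0,q}$ is the cokernel of the map $H_q^{\Gamma_g}(X_g)\to H_q(\Gamma_g)$ from equivariant homology. Each face inclusion of stabilizers is conjugate to the standard stabilization, so $d^1$ is the tensor product of $\bdry$ and $s_{g-p+1,q}$. Therefore
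\begin{equation}\label{E2}
E^2_{p,q}=\bigl(Z_p\otimes\coker s_{g-p,q}\bigr)\oplus\bigl(W_p\otimes\ker s_{g-p+1,q}\bigr),
\end{equation}
where $H_*(\Gamma_{-1})$ is read as zero.

\begin{lemma}\label{perm}
For $p=2,3$ and $g\ge p$, every differential vanishes on the classes in $Z_p\otimes H_q(\Gamma_{g-p})$.
\end{lemma}

\begin{proof}
Write $S$ as the boundary connected sum of a surface of genus $p$ containing $I$ and a surface of genus $g-p$. The inclusion $X_p\subset X_g$ is equivariant for $\Gamma_p\times\Gamma_{g-p}\to\Gamma_g$, with the second factor acting trivially on $X_p$. This gives a map to our spectral sequence from the tensor product of the genus $p$ spectral sequence with $H_*(\Gamma_{g-p})$. It is an isomorphism on column $p$ of the $E^1$ page. So it suffices to treat the case $g=p$, $q=0$.

The differential $d^2$ on $Z_p$ lands in a subquotient of $H_1(\Gamma_2)=0$ for both values of $p$. What remains is $d^3\colon Z_3\to E^3_{0,2}$ in genus $3$.

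Let $G_n\subset\Gamma_n$ be the setwise stabilizer of a system of $n$ curves with connected complement. Fix such a system $\gamma$ in genus $3$. Let $T\subset X_3$ consist of the systems whose curves belong to $\gamma$ and whose double tethers have no further intersections with $\gamma$. The orbits of $G_3$ on simplices of $T$ again correspond to all the chord diagrams with $p\le3$ chords, and the stabilizers are the groups $G_{3-p}$. We obtain a spectral sequence with ${}'E^1_{p,q}=D_p\otimes H_q(G_{3-p})$. It maps to the spectral sequence for $X_3$, isomorphically on the row $q=0$.

We claim that $H_1(G_2)\to H_1(G_3)$ is an isomorphism. Let $G_n^0\subset G_n$ be the subgroup fixing each curve with its orientation. It is the mapping class group of a disk with $2n$ holes, modulo identifying the twists along the two copies of each curve. So $H_1(G_n^0)$ has a basis consisting of the twists along the $n$ curves and, for each pair of holes, the twist along a curve enclosing that pair. The finite group $G_n/G_n^0$ of signed permutations permutes this basis. For $n\ge2$ there are three orbits: the curves, the pairs of holes coming from one curve, and the pairs coming from two curves. These orbits form a basis of $H_1(G_n)$, and the claim follows.

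Thus ${}'E^2_{1,1}=0$, and $Z_3$ survives to ${}'E^3$. By naturality, the image of $d^3\colon Z_3\to E^3_{0,2}$ is represented by classes coming from $H_2(G_3)$. The group $G_3^0$ acts on $H_1(S;\mathbb R)$ through the subgroup of $Sp_6(\mathbb R)$ fixing a Lagrangian subspace pointwise, and this subgroup is contractible. Rationally $\kappa_1$ is pulled back from $BSp_6(\mathbb R)$, so it vanishes on $G_3^0$ and hence on $G_3$. It follows that $H_2(G_3)\to H_2(\Gamma_3)$ is zero, and so $d^3$ vanishes on $Z_3$.
\end{proof}

\begin{lemma}\label{notonto}
For $g=3k$ with $k\ge1$, the map $H_{2k}^{\Gamma_g}(X_g)\to H_{2k}(\Gamma_g)$ is not surjective.
\end{lemma}

\begin{proof}
By \eqref{E2} and (S3) we have $E^2_{0,2k}\ne0$. The later differentials into this position come from $E^r_{r,q}$ with $r\ge2$ and $q=2k+1-r$. Consider the two summands of $E^2_{r,q}$ in \eqref{E2}.

The second summand vanishes for $r=2$ because $W_2=0$. It vanishes for $r\ge3$ by (S2), because then $3q\le 2(3k-r+1)-2$. The first summand vanishes for $r\ge4$ by (S1), because then $3q<2(3k-r)$. For $r=2,3$ it supports no differentials, by Lemma~\ref{perm}. Hence $E^\infty_{0,2k}=E^2_{0,2k}\ne0$.
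\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We use induction on $g$, starting with the empty complex in genus $0$. Write $Y=DTC(S,P,Q)$. If $g$ is not divisible by $3$ then $\varphi(g)=\varphi(g-1)+1$. The link of a vertex $v$ is $DTC(S_v,P_v,Q_v)$, and $P_v\cup Q_v$ again lies in an arc of the boundary. So the result follows from Lemma~\ref{twin}.

Now let $g=3k$ with $k\ge1$. Capping off the boundary circles that miss $P\cup Q$ retracts $Y$ onto the corresponding complex for a subsurface of genus $g$ with one boundary circle. So we may assume $\bdry S$ is connected. Choosing an interval $I$ containing $P\cup Q$ gives an equivariant map $Y\to X_g$. By Proposition~\ref{DTC}, $Y$ is $(2k-2)$-connected. If $\widetilde H_{2k-1}(Y)$ were also zero, the map $H_{2k}^{\Gamma_g}(Y)\to H_{2k}(\Gamma_g)$ would be surjective. But it factors through $H_{2k}^{\Gamma_g}(X_g)$, contradicting Lemma~\ref{notonto}.
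\end{proof}

Since $\varphi(g)-1=\lfloor(2g-1)/3\rfloor$, this completes the proof of the theorem.

\end{document}
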